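\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\uint}{\int_0^\infty}
\newcommand{\bigO}{\mathcal{O}}

\title[The Stieltjes--Wigert difference operator]{A telescoping sum and
the spectral decomposition of the Stieltjes--Wigert difference operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-difference operator of the Stieltjes--Wigert polynomials is
symmetric in $L^2(\mu)$ when $\mu$ solves the $q$-Pearson equation.
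Christiansen and Koelink diagonalized it for measures on a geometric
progression and for absolutely continuous measures. In the first case
the polynomials and a family of $q$-Bessel functions together form an
orthogonal basis. We give a short proof of these results. The
Kato--Rellich theorem gives self-adjointness, and a single telescoping
sum in the spectral variable gives the square integrability, the
completeness and the norms of the eigenfunctions. The proof applies to
every solution of the $q$-Pearson equation.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<q<1$. The Stieltjes--Wigert polynomial of degree $n$ solves
$Lf=q^nf$, where
\[
(Lf)(x)=f(qx)-\frac1x\,f(x)+\frac1x\,f(x/q).
\]
We call a finite positive measure $\mu\neq0$ on $(0,\infty)$
\emph{classical} if it satisfies the $q$-Pearson equation in the form
\begin{equation}\label{eq:Pearson}
\uint g(qx)\,d\mu(x)=\uint\frac{g(x)}{x}\,d\mu(x)
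\quad\text{for all Borel functions }g\geq0.
\end{equation}
After normalization such a measure has the moments
$q^{-\binom{n+1}{2}}$, so it is one of the many orthogonality measures
of the polynomials, see \cite{Chri}. The polynomials are not dense in
$L^2(\mu)$. Christiansen and Koelink \cite{ChriK} described their
orthogonal complement by diagonalizing $L$. Their main theorem
\cite[Thms.~3.1, 3.3, 3.5]{ChriK} concerns the classical probability
measure $\mu_t$ on $tq^{\Z}$, $t>0$. It says that $L$ is essentially
self-adjoint, and that the polynomials and certain $q$-Bessel
functions, with eigenvalues $q^n$ and $-q^r/t$, form an orthogonal basis
of $L^2(\mu_t)$ with explicit norms. From it they derive the spectral
decomposition for absolutely continuous $\mu$
\cite[Thms.~4.6, 4.7]{ChriK}. The purpose of this paper is to prove all
of this more simply. No result of \cite{ChriK} is used.

The proof in \cite{ChriK} goes through the resolvent. It requires
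criteria for the deficiency indices of Jacobi operators, a second
solution of $Lf=zf$ and its asymptotics, a Wronskian, Stone's formula
and two families of residues. A separate argument, based on the growth
and the zeros of the Rogers--Ramanujan function, shows that $0$ is not
an eigenvalue. None of these steps occurs below. The tools we quote are
the Kato--Rellich theorem, the finite $q$-binomial theorem and its limit
case due to Euler. The triple product identity serves only to write the
constants as products.

In Section \ref{sec:operator} we show that $L$ is a small perturbation
of multiplication by $-1/x$. This settles self-adjointness for all
classical measures at once and identifies the domain. We also record
two elementary facts about the power series solution of $Lf=zf$. In
Section \ref{sec:discrete} we sum over the eigenvalues rather than over
the support of $\mu_t$. A telescoping sum gives Parseval's identity up
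to a constant factor, and the eigenfunction $1$ shows that the factor
is $1$. The main theorem, Theorem \ref{thm:main}, follows. In Section
\ref{sec:continuous} we integrate it over $t$. This covers the
absolutely continuous case, and with it every other classical measure.

The closest earlier work is on related families. Ciccoli, Koelink and
Koornwinder \cite{CiccKK} prove the $q$-Laguerre analogue of Theorem
\ref{thm:main} twice. One proof uses the resolvent. The other obtains
orthogonality from generating functions, and completeness from the dual
orthogonality relations, which are proved by a limit transition from the
big $q$-Jacobi polynomials. We borrow the idea of proving completeness
through the dual relations. Duality is used for the $q$-Meixner
polynomials in \cite{AtakAK} and \cite{OdakS}, and Odake and Sasaki
\cite{OdakS} explain how two lattices have to be combined for the
boundary terms to cancel. Our telescoping identity is a $q$-analogue of
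the identity behind Lommel's integral for Bessel functions. Bouzeffour
and Ben Mansour \cite[proof of Prop.~3.1]{BouzB} derive one of the same
kind for the big $q$-Bessel functions and use it on a bounded interval.
What we add is the observation that, summed over the whole spectrum,
such an identity determines the diagonal terms along with the
off-diagonal ones, so that no norm has to be computed separately.

\section{Difference operator}\label{sec:operator}

\subsection{Self-adjointness}
Let $\mu$ be classical. By \eqref{eq:Pearson} the maps
$x\mapsto q^{\pm1}x$ preserve null sets, so $Lf$ is well defined almost
everywhere for $f\in L^2(\mu)$. Let $M$ be multiplication by $1/x$. It
is self-adjoint on
\[
D(M)=\{f\in L^2(\mu)\mid f/x\in L^2(\mu)\},
\]
and the space $\mathcal D$ of functions in $L^2(\mu)$ with compact
support in $(0,\infty)$ is a core for it.

The Kato--Rellich theorem \cite[Thm.~X.12]{ReedS} reads as follows. If
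$A$ is self-adjoint, $V$ is symmetric on $D(A)$, and
$\|Vf\|\leq a\|Af\|+b\|f\|$ on $D(A)$ with $a<1$, then $A+V$ is
self-adjoint on $D(A)$ and essentially self-adjoint on every core for
$A$.

\begin{prop}\label{prop:sa}
For every classical measure, $L$ is self-adjoint on $D(M)$ and
essentially self-adjoint on $\mathcal D$.
\end{prop}

\begin{proof}
Write $L=-M+T+T'$ with $(Tf)(x)=f(qx)$ and $(T'f)(x)=f(x/q)/x$. For
$f,g\in D(M)$, equation \eqref{eq:Pearson} gives
\[
\|Tf\|^2=q\|T'f\|^2=\langle Mf,f\rangle,\qquad
\langle Tf,g\rangle=\langle f,T'g\rangle .
\]
Thus $T+T'$ is symmetric on $D(M)$. Since
$\langle Mf,f\rangle^{1/2}\leq\varepsilon\|Mf\|+\varepsilon^{-1}\|f\|$
for every $\varepsilon>0$, the Kato--Rellich theorem applies with
$A=-M$ and $V=T+T'$.
\end{proof}

The domain $D(L)$ of \cite[Section 2]{ChriK} lies between $\mathcal D$
and $D(M)$, so $L$ is essentially self-adjoint there too. From now on
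$L$ has the domain $D(M)$.

\subsection{Eigenfunctions}
Our notation for $q$-series is that of \cite{GaspR}. In particular,
$(a;q)_\infty=\prod_{i\geq0}(1-aq^i)$ and
$(a;q)_r=(a;q)_\infty/(aq^r;q)_\infty$ for $r\in\Z$. Put
\begin{equation}\label{eq:phi}
\phi_z(x)=\sum_{n=0}^\infty c_np_n(z)x^n,\qquad
c_n=\frac{q^{\binom{n+1}{2}}}{(q;q)_n},\qquad
p_n(z)=\prod_{i=0}^{n-1}(z-q^i).
\end{equation}
This is the function ${}_1\varphi_1(1/z;0;q,-xzq)$ of \cite{ChriK}. It
is entire in $(x,z)$ and real for real arguments, and
$\phi_z(0)=\phi_1(x)=1$. The Stieltjes--Wigert polynomials and the
$q$-Bessel functions mentioned above are
\[
S_n(x;q)=\frac{\phi_{q^n}(x)}{(q;q)_n},\quad n\in\Z_+=\{0,1,\ldots\},
\qquad
M_r^{(t)}(x;q)=\frac{\phi_{-q^r/t}(x)}{(q;q)_\infty},\quad r\in\Z .
\]

\begin{lemma}\label{lem:relations}
We have $L\phi_z=z\phi_z$ pointwise, and
\begin{align}
\phi_{qz}(x)&=\phi_z(x)-qxz\,\phi_z(qx),\label{eq:up}\\
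(1-z)\,\phi_{z/q}(qx)&=\phi_z(qx)-z\,\phi_z(x).\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
We compare coefficients, using $(1-q^{n+1})c_{n+1}=q^{n+1}c_n$ and
\[
p_{n+1}(z)=(z-q^n)p_n(z)=(z-1)q^np_n(z/q).
\]
The coefficient of $x^n$ in $L\phi_z$ is
$c_n\bigl(q^np_n(z)+p_{n+1}(z)\bigr)=zc_np_n(z)$. Equation
\eqref{eq:up} follows from $p_{n+1}(z)-p_{n+1}(qz)=(1-q^{n+1})zp_n(z)$.
On both sides of \eqref{eq:down} the coefficient of $x^n$ is
$-c_np_{n+1}(z)$.
\end{proof}

The next estimate is what singles out the negative eigenvalues.

\begin{lemma}\label{lem:decay}
Fix $x>0$ and let $z=-q^{-N}/x$ with $N\in\Z_+$. As $N\to\infty$,
\[
|\phi_z(x)|\leq(z;q)_\infty|\phi_z(x)|
=\bigO\Bigl((1+x)^Nq^{\binom N2}\Bigr).
\]
\end{lemma}

\begin{proof}
The finite $q$-binomial theorem and Euler's identity
\cite[Ch.~1]{GaspR} state that
\[
\frac{p_n(z)}{(q;q)_n}=\sum_{i+j=n}
\frac{(-1)^jq^{\binom j2}z^i}{(q;q)_i(q;q)_j},\qquad
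\sum_{i=0}^\infty\frac{q^{\binom i2}u^i}{(q;q)_i}=(-u;q)_\infty .
\]
Insert the first in \eqref{eq:phi}. The double series converges
absolutely, and $\binom{i+j+1}{2}+\binom j2=\binom i2+i(j+1)+j^2$.
Summing over $i$ therefore gives
\begin{equation}\label{eq:Heine}
\phi_z(x)=\sum_{j=0}^\infty
\frac{(-x)^jq^{j^2}}{(q;q)_j}\,(-xzq^{j+1};q)_\infty .
\end{equation}
For $-xz=q^{-N}$ the last factor is $0$ if $j<N$ and lies in $(0,1)$ if
$j\geq N$. Hence $\phi_z(x)=\bigO(x^Nq^{N^2})$. It remains to note that
\[
1\leq(z;q)_\infty=(-1/x;q)_\infty\prod_{i=1}^N(1+q^{-i}/x)
\leq(-1/x;q)_\infty(1+1/x)^Nq^{-\binom{N+1}{2}}.\qedhere
\]
\end{proof}

\begin{remark}
Formula \eqref{eq:Heine} is a known limit case of Heine's
transformation. The vanishing of its initial terms is also exploited in
\cite[Section 2]{CiccKK} and \cite[Lemma 3.4]{ChriK}.
\end{remark}

\section{Spectral analysis for the discrete case}\label{sec:discrete}

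\subsection{The two weights}
For $x>0$ let $\theta(x)=\sum_{k\in\Z}q^{\binom{k+1}{2}}x^k$. A shift of
the summation index gives
\begin{equation}\label{eq:theta}
\theta(x)=qx\,\theta(qx),\quad\text{and hence}\quad
\frac{1}{\theta(tq^k)}=\frac{t^kq^{\binom{k+1}{2}}}{\theta(t)},
\quad k\in\Z .
\end{equation}
Fix $t>0$ and put $X_t=tq^{\Z}$. By \eqref{eq:theta},
\[
\mu_t=\sum_{x\in X_t}\frac{\delta_x}{\theta(x)}
\]
is a classical probability measure with finite moments of all integer
orders. It is the measure considered in \cite[Section 3]{ChriK}. On the
spectral side we put
\[
\La_t=\{q^n\mid n\in\Z_+\}\cup\{-q^r/t\mid r\in\Z\},\qquad
\rho(z)=|z|\,\frac{(qz;q)_\infty}{(q;q)_\infty}.
\]
Note that $\rho>0$ on $\La_t$ and $\rho(1)=1$.

\subsection{Dual orthogonality relations}
The following proposition is the heart of the proof.

\begin{prop}\label{prop:dual}
There is a constant $c=c(t)>0$ such that, for all $x,y\in X_t$,
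\[
G(x,y):=\sum_{z\in\La_t}\rho(z)\phi_z(x)\phi_z(y)
=c\,\theta(x)\,\delta_{x,y}.
\]
The series converges absolutely.
\end{prop}

\begin{proof}
The negative part of $\La_t$ equals $-q^{\Z}/x$ for every $x\in X_t$.
So Lemma \ref{lem:decay} applies at every point of $X_t$ as
$z\to-\infty$ in $\La_t$. Since $|z|(qz;q)_\infty\leq(z;q)_\infty$ for
$z<0$, the series converges absolutely at $-\infty$. Near $z=0$ its
terms are $\bigO(|z|)$, so it converges absolutely there as well.

Consider the entire function
\[
B(z)=(z;q)_\infty\,\phi_z(x)\,\phi_{z/q}(qy).
\]
It vanishes at $z=1$, and by Lemma \ref{lem:decay} it tends to $0$ as
$z\to-\infty$ in $\La_t$. From \eqref{eq:up} and \eqref{eq:down} we get
\begin{align*}
B(qz)&=(qz;q)_\infty\bigl(\phi_z(x)-qxz\,\phi_z(qx)\bigr)\phi_z(qy),\\
B(z)&=(qz;q)_\infty\,\phi_z(x)\bigl(\phi_z(qy)-z\,\phi_z(y)\bigr),
\end{align*}
and so
\begin{equation}\label{eq:telescope}
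B(qz)-B(z)=z\,(qz;q)_\infty
\bigl(\phi_z(x)\phi_z(y)-qx\,\phi_z(qx)\phi_z(qy)\bigr).
\end{equation}
Summed over the positive points of $\La_t$, the left-hand side
telescopes to $B(0)$. Summed over the negative points, it also
telescopes to $B(0)$. Subtracting the second sum from the first turns
the factor $z$ on the right into $|z|$, and we obtain
\[
G(x,y)=qx\,G(qx,qy).
\]
As $G$ is symmetric, this implies $(x-y)G(qx,qy)=0$, so $G$ vanishes off
the diagonal. On the diagonal, $G(x,x)$ is positive and satisfies the
recurrence \eqref{eq:theta} of $\theta(x)$. Hence $G(x,x)/\theta(x)$ is
a positive constant on $X_t$.
\end{proof}

\subsection{Spectral decomposition and orthogonality relations}

\begin{thm}\label{thm:main}
The functions $\sqrt{\rho(z)}\,\phi_z$, $z\in\La_t$, form an orthonormal
basis of $L^2(\mu_t)$ consisting of eigenvectors of the self-adjoint
operator $L$. The spectrum of $L$ is $\La_t\cup\{0\}$. Every point of
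$\La_t$ is a simple eigenvalue, and $0$ is not an eigenvalue.

In particular, the polynomials $S_n(\,\cdot\,;q)$, $n\in\Z_+$, and the
functions $M_r^{(t)}(\,\cdot\,;q)$, $r\in\Z$, together form an
orthogonal basis of $L^2(\mu_t)$, with
\begin{align}
\sum_{k\in\Z}t^kq^{\binom{k+1}{2}}S_n(tq^k;q)S_m(tq^k;q)
&=\frac{(q,-tq,-1/t;q)_\infty}{q^n(q;q)_n}\,\delta_{n,m},
\label{eq:SS}\\
\sum_{k\in\Z}t^kq^{\binom{k+1}{2}}M_r^{(t)}(tq^k;q)M_s^{(t)}(tq^k;q)
&=\frac{(-t;q)_\infty(-q/t;q)_r}{q^r}\,\delta_{r,s},
\label{eq:MM}\\
\sum_{k\in\Z}t^kq^{\binom{k+1}{2}}S_n(tq^k;q)M_r^{(t)}(tq^k;q)&=0.
\label{eq:SM}
\end{align}
\end{thm}

\begin{proof}
For a finitely supported function $f$ on $X_t$, Proposition
\ref{prop:dual} gives
\begin{equation}\label{eq:Parseval}
\sum_{z\in\La_t}\rho(z)\Bigl|\int f\phi_z\,d\mu_t\Bigr|^2=c\,\|f\|^2 .
\end{equation}
Fix $z\in\La_t$ and let $f$ equal $\phi_z$ on a finite set and $0$
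elsewhere. Keeping one term of the sum, we get
$\rho(z)\|f\|^4\leq c\|f\|^2$. Thus $\|f\|^2\leq c/\rho(z)$ whatever the
finite set, and $\phi_z\in L^2(\mu_t)$. Since $\phi_z(x)\to1$ as
$x\to0$ and $\int x^{-2}d\mu_t<\infty$, it is a non-zero element of
$D(M)$. By Lemma \ref{lem:relations} and Proposition \ref{prop:sa}, the
$\phi_z$ are therefore eigenvectors of a self-adjoint operator for
distinct eigenvalues, and so they are mutually orthogonal.

By \eqref{eq:Parseval}, the map
$f\mapsto\bigl(\sqrt{\rho(z)/c}\,\langle f,\phi_z\rangle\bigr)_z$
extends from the finitely supported functions to an isometry
$L^2(\mu_t)\to\ell^2(\La_t)$. Each coordinate is continuous in $f$, so
the extension is given by the same formula, and \eqref{eq:Parseval}
holds for all $f\in L^2(\mu_t)$. Hence the $\phi_z$ are complete. The
choice $f=\phi_z$ now gives $\rho(z)\|\phi_z\|^2=c$. For $z=1$ we have
$\phi_1=1$ and $\rho(1)=1$, so $c=1$.

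This proves the first assertion. The statements on the spectrum follow,
because $L$ is diagonal in this basis with distinct non-zero entries
$z\in\La_t$. Finally, by \eqref{eq:theta} the sums in
\eqref{eq:SS}--\eqref{eq:SM} are $\theta(t)$ times inner products in
$L^2(\mu_t)$. The triple product identity
$\theta(t)=(q,-tq,-1/t;q)_\infty$, see \cite[(1.6.1)]{GaspR}, gives the
stated constants, since
\[
\rho(q^n)=\frac{q^n}{(q;q)_n},\qquad
\frac{\theta(t)}{(q;q)_\infty^2\,\rho(-q^r/t)}
=\frac{t\,(-tq,-1/t;q)_\infty}{q^r(-q^{r+1}/t;q)_\infty}
=\frac{(-t;q)_\infty(-q/t;q)_r}{q^r}.\qedhere
\]
\end{proof}

\begin{remark}
The Jacobi operator in \cite[Thms.~3.1, 3.3]{ChriK} is the matrix of $L$
in the basis of normalized indicator functions of the points of $X_t$.
So those two theorems, as well as \cite[Thm.~3.5]{ChriK}, are contained
in Proposition \ref{prop:sa} and Theorem \ref{thm:main}. Taken
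separately, \eqref{eq:SS} goes back to Chihara \cite{Chih} and
\eqref{eq:MM} to Koelink \cite[Thm.~3.1]{Koel}.
\end{remark}

\section{Spectral analysis for the general case}\label{sec:continuous}

\subsection{Decomposition of the measure}
Let $\mu$ be any classical measure. As in Berg \cite{Berg} and
\cite[Section 4]{ChriK}, we view $\mu$ as a mixture of the $\mu_t$. By
\eqref{eq:Pearson} and \eqref{eq:theta}, the measure
$d\omega=\theta\,d\mu$ is invariant under $x\mapsto qx$. With $I=(q,1]$
we therefore have
\begin{equation}\label{eq:fold}
\uint g\,d\omega=\int_I\sum_{x\in X_t}g(x)\,d\omega(t)
\end{equation}
for Borel functions $g\geq0$. Write $\langle\cdot,\cdot\rangle_t$ and
$\|\cdot\|_t$ for the inner product and norm of $L^2(\mu_t)$, and note
that $\mu_{qt}=\mu_t$. The choice $g=|f|^2/\theta$ gives
\begin{equation}\label{eq:mixture}
\uint|f|^2\,d\mu=\int_I\|f\|_t^2\,d\omega(t).
\end{equation}
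We define a measure $\kappa$ on $(-\infty,0)$ by
\begin{equation}\label{eq:kappa}
\int_{-\infty}^0 g\,d\kappa=\uint(\rho g)(-1/x)\,d\omega(x)
=\int_I\sum_{r\in\Z}(\rho g)(-q^r/t)\,d\omega(t),
\end{equation}
where the second equality is \eqref{eq:fold}.

\subsection{Spectral decomposition}
Let $s_n=\sqrt{\rho(q^n)}\,\phi_{q^n}$ be the orthonormal
Stieltjes--Wigert polynomials. For $f\in L^2(\mu)$ put
\[
f_n(t)=\langle f,s_n\rangle_t,\quad t\in I,\qquad\qquad
\hat f(\la)=\langle f,\phi_\la\rangle_{-1/\la},\quad\la<0 .
\]
By \eqref{eq:mixture} and Theorem \ref{thm:main}, these are series of
Borel functions that converge almost everywhere with respect to
$\omega$ and $\kappa$, respectively.

\begin{thm}\label{thm:general}
For every classical measure $\mu$, the map
$Wf=\bigl((f_n)_{n\geq0},\hat f\,\bigr)$ is a unitary operator
\[
W\colon L^2(\mu)\to\mathcal K
=\Bigl(\bigoplus_{n=0}^\infty L^2(I,\omega)\Bigr)\oplus L^2(\kappa).
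\]
The operator $WLW^*$ is multiplication by $q^n$ on the $n$-th summand
and by $\la$ on $L^2(\kappa)$. The inverse of $W$ sends
$\bigl((g_n),g\bigr)$ to the function given almost everywhere by
\begin{equation}\label{eq:inverse}
f(x)=\sum_{n=0}^\infty g_n(t)s_n(x)
+\sum_{r\in\Z}(\rho g)(-q^r/t)\,\phi_{-q^r/t}(x),
\qquad x\in X_t,\ t\in I .
\end{equation}
\end{thm}

\begin{proof}
For almost every $t\in I$, Theorem \ref{thm:main} gives
\[
\|f\|_t^2=\sum_{n=0}^\infty|f_n(t)|^2
+\sum_{r\in\Z}\rho(-q^r/t)\,|\hat f(-q^r/t)|^2 .
\]
Integrating with respect to $\omega$ and using \eqref{eq:mixture} and
\eqref{eq:kappa}, we see that $W$ is an isometry.

Conversely, take Borel representatives of an element
$\bigl((g_n),g\bigr)$ of $\mathcal K$. By \eqref{eq:kappa}, the function
$\sum_n|g_n(t)|^2+\sum_r\rho(-q^r/t)|g(-q^r/t)|^2$ is
$\omega$-integrable on $I$. Wherever it is finite, \eqref{eq:inverse}
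converges in $L^2(\mu_t)$, hence at each point of $X_t$, and this
function equals $\|f\|_t^2$. Setting $f=0$ on the remaining $X_t$, we
obtain a Borel function. It lies in $L^2(\mu)$ by \eqref{eq:mixture},
and $Wf=\bigl((g_n),g\bigr)$ by Theorem \ref{thm:main}. So $W$ is
unitary.

Let $f\in D(M)$. Applying \eqref{eq:mixture} to $f$ and $Mf$, we see
that $f$ belongs to the domain of $L$ in $L^2(\mu_t)$ for almost every
$t$. For such $t$ we have
$\langle Lf,\phi_z\rangle_t=z\langle f,\phi_z\rangle_t$ for all
$z\in\La_t$. Thus $WLW^*$ is a restriction of the stated multiplication
operator on its maximal domain. Both operators are self-adjoint, so
they are equal.
\end{proof}

Since $\rho$ and $\theta$ are positive, $\kappa$ has the same null sets
as the image of $\mu$ under $x\mapsto-1/x$. The spectrum can therefore
be read off, and we recover \cite[Thm.~4.6]{ChriK}.

\begin{cor}\label{cor:spectrum}
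The spectrum of $L$ is
$q^{\Z_+}\cup\{0\}\cup\{-1/x\mid x>0,\ x\in\supp\mu\}$. Its negative
part is simple, and $0$ is not an eigenvalue. The eigenspace for $q^n$
consists of the functions $us_n$ with $u(qx)=u(x)$ and
$u|_I\in L^2(I,\omega)$. If $\mu$ is absolutely continuous, then each
$q^n$ has infinite multiplicity, there are no other eigenvalues, and the
negative spectrum is absolutely continuous.
\end{cor}

To conclude, we write Theorem \ref{thm:general} in the notation of
\cite[Thm.~4.7, Cor.~4.8]{ChriK}. Let $d\mu=w\,dx$ with $w(qx)=xw(x)$,
which is \eqref{eq:Pearson} for densities. Put
$\Om=\{t\in I\mid w(t)>0\}$ and choose an orthonormal basis
$\{h_i\}_{i\geq0}$ of $L^2(\Om,dt)$. The functions $h_i/\sqrt{\theta w}$,
taken to be $0$ on $I\setminus\Om$, form an orthonormal basis of
$L^2(I,\omega)$. Let $u_i$ be their $q$-periodic extensions, and set
\begin{gather*}
(\mathcal Ff)(\la)=\theta(-1/\la)\hat f(\la)
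=\sum_{j\in\Z}f(-q^j/\la)(-\la)^{-j}q^{\binom{j+1}{2}}
\phi_\la(-q^j/\la),\\
f_{in}=\uint f\,\overline{u_i}\,s_n\,w\,dx,\qquad
\nu(\la)=\frac{\rho(\la)}{\theta(-1/\la)}
=\frac{1}{(q,q,1/\la;q)_\infty}.
\end{gather*}

\begin{cor}\label{cor:Plancherel}
The map $f\mapsto\bigl((f_{in}),\mathcal Ff\bigr)$ is unitary from
$L^2(\mu)$ onto
\[
\ell^2(\Z_+\times\Z_+)\oplus
L^2\bigl((-\infty,0),\,\nu(\la)w(-1/\la)\la^{-2}d\la\bigr).
\]
In particular, for $f,g\in L^2(\mu)$,
\[
\uint f\,\overline g\,w\,dx=\sum_{i,n=0}^\infty f_{in}\overline{g_{in}}
+\int_{-\infty}^0(\mathcal Ff)(\la)\overline{(\mathcal Fg)(\la)}\,
\nu(\la)w(-1/\la)\frac{d\la}{\la^2},
\]
and, with the first series converging in $L^2(\mu)$ and the second
almost everywhere,
\[
f(x)=\sum_{i,n=0}^\infty f_{in}u_i(x)s_n(x)
+\sum_{j\in\Z}(\mathcal Ff)(-q^j/x)\,\phi_{-q^j/x}(x)\,\nu(-q^j/x).
\]
\end{cor}

\begin{proof}
By the polarized form of \eqref{eq:mixture}, $f_{in}$ is the $i$-th
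coefficient of $f_n$ in the basis $\{u_i\}$ of $L^2(I,\omega)$. By
\eqref{eq:kappa},
$d\kappa=\theta(-1/\la)^2\,\nu(\la)w(-1/\la)\la^{-2}d\la$. Since also
$\rho\hat f=\nu\,\mathcal Ff$, the corollary is a restatement of Theorem
\ref{thm:general}.
\end{proof}

\begin{remark}
In \cite{ChriK} the density $\nu$ is defined piecewise. On
$(-q^{l-1},-q^l]$ it is, in our notation,
$|\la|^lq^{-\binom{l+1}{2}}\rho(\la)/\theta(-q^l/\la)$, which agrees with
the formula above by \eqref{eq:theta}. The arXiv version of
\cite[Thm.~4.7]{ChriK} has $h_i/\sqrt w$ where we have
$h_i/\sqrt{\theta w}$. The factor $\theta$ is needed: by
\eqref{eq:mixture}, the $q$-periodic extension of $h_i/\sqrt w$ times
$s_n$ has squared norm $\int_\Om|h_i|^2\theta\,dt>1$.
\end{remark}

\end{document}
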